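\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\RHom}{\mathbb R\!\Hom}
\newcommand{\Tors}{\text{--}\mathsf{Tors}}
\newcommand{\Qcoh}{\text{--}\mathsf{Qcoh}}
\newcommand{\Contra}{\text{--}\mathsf{Contra}}
\newcommand{\Ctrh}{\text{--}\mathsf{Ctrh}}
\newcommand{\Discr}{\mathsf{Discr}\text{--}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\prj}{\mathsf{prj}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\lct}{\mathsf{lct}}
\newcommand{\bb}{\mathsf b}
\newcommand{\sop}{\mathsf{op}}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}\newcommand{\sD}{\mathsf D}
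\newcommand{\sM}{\mathsf M}\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\fA}{\mathfrak A}\newcommand{\fF}{\mathfrak F}
\newcommand{\fI}{\mathfrak I}\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\DD}{\mathbb D}\newcommand{\ZZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Abelian categories of contramodules]
{Abelian categories of contramodules \\ on formal schemes and ind-schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fX$ be a quasi-compact quasi-separated scheme, a Noetherian formal
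scheme, or any reasonable $\aleph_0$-ind-scheme. We prove that the category
of quasi-coherent torsion sheaves on $\fX$ is equivalent to the category of
discrete modules over a topological ring with a countable base of open right
ideals, and that the category of contramodules over such a ring depends on
$\fX$ only. This globalizes contramodules in the form of an \emph{abelian}
category with enough projective objects. On every Noetherian formal scheme,
the MGM equivalence becomes a derived equivalence of two abelian categories,
and the flat cotorsion contramodules are the projective locally cotorsion
contraherent cosheaves. The co-contra correspondence is established for all
ind-Noetherian $\aleph_0$-ind-schemes with a dualizing complex. No
semi-separatedness assumptions are made.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{{}}
Two abelian categories are attached to an affine Noetherian formal scheme.
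The category of torsion modules has enough injective objects, and the
category of contramodules has enough projective ones. Torsion modules glue
to quasi-coherent torsion sheaves. Contramodules resist gluing, because
neither their localization nor their colocalization functors are exact.

The problem of defining contramodules on nonaffine formal schemes and
ind-schemes was a principal motivation for Positselski's theory of
contraherent cosheaves \cite{Pcosh}, \cite[Section~1.1]{Pform}. For a
Noetherian formal scheme $\fX$, the paper \cite{Pform} constructs the
category $\fX\Ctrh$ of contraherent cosheaves of contramodules and proves two
derived equivalences for it. This category is exact rather than abelian, and
in the affine case it contains the contraadjusted contramodules only. The
loss of the abelian property comes first in the list of differences between
the affine and the global theory in \cite[Section~1.5]{Pform}. On
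ind-schemes, the available substitute is the exact category of flat
pro-quasi-coherent pro-sheaves \cite{Psemten,Pproq}.

\subsection{{}}\label{conventions}
We show that no gluing is needed. Throughout the paper, a \emph{topological
ring} is an associative ring, complete and separated in a topology with a
countable base of neighborhoods of zero formed by open right ideals. An
\emph{ind-scheme} is the inductive limit of a sequence
$X_1\rarrow X_2\rarrow\dotsb$ of closed immersions of quasi-compact
quasi-separated schemes, defined by sheaves of ideals of finite type. All
quasi-compact quasi-separated schemes and all Noetherian formal schemes are
ind-schemes in this sense.

Our first main result (Main Theorem~\ref{main-affine}) says that for
\emph{every} ind-scheme $\fX$ there is a topological ring $\fA$ and an
equivalence
\begin{equation}\label{intro-affine}
 \fX\Tors\simeq\Discr\fA
\end{equation}
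between the quasi-coherent torsion sheaves on $\fX$ and the discrete right
$\fA$-modules. In this sense, every ind-scheme is a noncommutative
\emph{affine} formal scheme. For example, the quasi-coherent sheaves on a
projective variety form a full subcategory of a module category that is
closed under submodules, quotients, and direct sums. The Gabriel--Popescu
theorem, by contrast, presents them as a quotient category.

We deduce \eqref{intro-affine} from an intrinsic characterization of the
categories $\Discr\fA$ among Grothendieck categories
(Theorem~\ref{representation}). The ring $\fA$ is not unique, but its
category of left contramodules is (Theorem~\ref{independence}). So we can put
$$
 \fX\Contra=\fA\Contra.
$$
This is a locally presentable abelian category with a projective generator.
For $\fX=\Spf R$, it is the category of \emph{all} $R$-contramodules.

\subsection{{}}
Three further theorems show that $\fX\Contra$ does the work expected of a
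category of global contramodules.

\emph{The Matlis--Greenlees--May (MGM) equivalence}
(Main Theorem~\ref{main-mgm}). For any Noetherian formal scheme $\fX$ and any
symbol $\star=\bb$, $+$, $-$, or~$\varnothing$, the dedualizing complex
induces an equivalence
$$
 \sD^\star(\fX\Contra)\simeq\sD^\star(\fX\Tors).
$$
The affine case is in \cite{Pmgm}. The version for $\fX\Ctrh$ in
\cite[Sections~5.4--5.6]{Pform} assumes finite Krull dimension, or else
semi-separatedness and $\star=+$ or~$\varnothing$.

\emph{The co-contra correspondence} (Main Theorem~\ref{main-cocontra}). For
any ind-Noetherian ind-scheme $\fX$, a dualizing complex induces an
equivalence
$$
 \Hot(\fX\Contra_\prj)\simeq\Hot(\fX\Tors^\inj)
$$
between the homotopy categories of projective contramodules and injective
torsion sheaves. These are the contraderived and the coderived category in
the sense of Becker. The version for $\fX\Ctrh$ in
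\cite[Section~6.3]{Pform} is restricted to formal schemes.

\emph{The comparison theorem} (Theorem~\ref{comparison}). On any Noetherian
formal scheme, the flat cotorsion objects of $\fX\Contra$ form a category
equivalent to that of projective locally cotorsion contraherent cosheaves of
contramodules.

The price of the abelian property is that $\fX\Contra$ is defined globally.
We do not assert that these categories satisfy Zariski descent, or that the
whole of $\fX\Ctrh$ embeds into $\fX\Contra$. Absolute derived categories are
not considered here.

\subsection{{}}
Descriptions of abelian categories by topological rings go back to Gabriel
\cite{Gab} in the locally finite case and to Roos \cite{Roos}. By
\cite[Section~13]{PS3}, which builds on \cite{Roos}, a locally coherent
category whose coherent objects satisfy the descending chain condition on
coherent subobjects is a category of discrete modules. This chain condition
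fails on Noetherian schemes of positive dimension. Hrbek \cite{Hrb} obtains
such a description for the hearts of cotilting complexes of cofinite type
over a ring. Our construction is of the Fra\"\i ss\'e type, and is an
additive relative of the topological Galois theory of Caramello \cite{Car}
and Rogers \cite{Rog}. The interpretation of contramodules as functors on
discrete modules is taken from Positselski and Rosick\'y \cite{PR}.

Section~\ref{sec-projective} is modeled on the work of J\o rgensen
\cite{Jorg} and Neeman \cite{Neem}; through Roos' conjugate category, it is
also closely related to \cite{Sto,BHP}. The co-contra correspondence
descends from \cite{IK,Mur}. A version for flat pro-sheaves on
ind-semi-separated ind-schemes appears in \cite[Chapter~4]{Psemten}.
Main Theorem~\ref{main-mgm} is a big tilting equivalence in the spirit of
\cite{PS1,Hrb}; for big tilting sheaves on curves, see~\cite{AK}.

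\section{Grothendieck Categories of Countable Type}

\subsection{Towers and testing families}
Let $\sA$ be a Grothendieck category. An object $M$ is \emph{finitely
generated} if $\Hom(M,{-})$ preserves directed unions. When $\sA$ has a set
of finitely generated generators, the following holds.
\begin{enumerate}
\item[$(*)$] If $N\rarrow M$ is an epimorphism and $M$ is finitely generated,
then some finitely generated subobject of $N$ maps onto~$M$.
\end{enumerate}

A \emph{testing family} for a finitely generated object $M$ is a countable
family of epimorphisms $M_i\rarrow M$ from finitely generated objects with
the following property: for every epimorphism $N\rarrow M$, one of the
morphisms $M_i\rarrow M$ lifts to~$N$. We say that $\sA$ is \emph{of
countable type} if it has a countable set of finitely generated generators
and every finitely generated object has a testing family. The groups of
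morphisms in $\sA$ may have any cardinality.

A \emph{tower} $M_\bullet$ is a sequence of epimorphisms
$M_1\longleftarrow M_2\longleftarrow\dotsb$ between finitely generated
objects. It defines a left exact functor preserving direct sums,
$$
 h^{M_\bullet}=\varinjlim\nolimits_n\Hom(M_n,{-})\colon\sA\rarrow\Ab.
$$
By the Yoneda lemma, for any additive functor $\Psi\colon\sA\rarrow\Ab$ we
have
\begin{equation}\label{yoneda}
 \Hom(h^{M_\bullet},\Psi)=\varprojlim\nolimits_n\Psi(M_n).
\end{equation}

\begin{lem}\label{permanence}
A Grothendieck category $\sA$ is of countable type in each of the following
cases.

\textup{(a)} $\sA$ is locally Noetherian, and its Noetherian objects form a
category with countably many isomorphism classes and countable groups of
morphisms.

\textup{(b)} There is an exact faithful functor $G\colon\sA\rarrow\sA_0$ into
a Grothendieck category of countable type such that $G$ preserves direct sums
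and has a left adjoint~$L$.

\textup{(c)} There are full subcategories
$\sA_1\subset\sA_2\subset\dotsb\subset\sA$ of countable type, closed under
subobjects, quotients, and direct sums, such that every object of $\sA$ is
the union of its subobjects from $\bigcup_n\sA_n$.
\end{lem}

\begin{proof}
Part~(a): by $(*)$, the epimorphisms onto $M$ from representatives of the
Noetherian objects form a testing family.

Part~(b): the functor $L$ preserves finite generation because $G$ preserves
directed unions, and it takes a set of generators to a set of generators
because $G$ is faithful. So any finitely generated $M\in\sA$ is a quotient of
$LM'$ with $M'\in\sA_0$ finitely generated. Let $(M'_i\rarrow M')$ be a
testing family. For any epimorphism $N\rarrow M$, the projection
$M'\times_{GM}GN\rarrow M'$ is an epimorphism, so some $M'_i\rarrow GM$ lifts
to~$GN$. By adjunction, $LM'_i\rarrow M$ lifts to~$N$. Thus the epimorphisms
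$LM'_i\rarrow M$ form a testing family.

Part~(c): an object of $\sA$ is finitely generated if and only if it is a
finitely generated object of some~$\sA_n$. The union of countable sets of
generators of the categories $\sA_n$ generates~$\sA$. For a finitely
generated $M\in\sA_n$, choose a testing family in every $\sA_m$ with
$m\ge n$. By~$(*)$, their union is a testing family in~$\sA$.
\end{proof}

\subsection{The representation theorem}
A right module over a topological ring $\fA$ is \emph{discrete} if all its
elements have open annihilators. We recall that our topological rings have a
countable base of neighborhoods of zero.

\begin{thm}\label{representation}
For a Grothendieck category $\sA$, the following conditions are equivalent:
\begin{enumerate}
\item $\sA$ is of countable type;
\item there is a tower $P_\bullet$ such that the objects $P_n$ generate $\sA$
and the functor $h^{P_\bullet}$ is exact;
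\item $\sA\simeq\Discr\fA$ for some topological ring~$\fA$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)~$\Longrightarrow$~(2) Let $G_1$, $G_2$,~\dots\ be finitely generated
generators, and put $P_1=G_1$. Suppose that $P_1$,~\dots,~$P_n$ have been
constructed, together with testing families
$(P_{k,i}\rarrow P_k)_{i\ge1}$ for $k\le n$. The fibered product over $P_n$
of the objects $P_n\times_{P_k}P_{k,i}$ with $i$, $k\le n$ maps onto~$P_n$.
By~$(*)$, it has a finitely generated subobject $P'$ mapping onto~$P_n$. Put
$P_{n+1}=P'\oplus G_{n+1}$, and map the second summand to $P_n$ by zero.

Now let $N\rarrow M$ be an epimorphism and $P_k\rarrow M$ be a morphism. Some
$P_{k,i}\rarrow P_k$ lifts to $P_k\times_MN$. For $n\ge i$,~$k$, the
transition map $P_{n+1}\rarrow P_k$ factorizes through~$P_{k,i}$, so
$P_{n+1}\rarrow M$ lifts to~$N$. Hence $h^{P_\bullet}$ is exact.

(2)~$\Longrightarrow$~(3) Put $\Phi=h^{P_\bullet}$. This functor is exact and
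preserves direct sums. The maps $\Hom(P_n,M)\rarrow\Phi(M)$ are injective and
the objects $P_n$ generate~$\sA$, so $\Phi$ is faithful. Let $\fA$ be the
ring of natural endomorphisms of~$\Phi$, acting on the right.

Denote by $e_n\in\Phi(P_n)$ the class of the identity morphism, and by
$\fI_n\subset\fA$ the annihilator of~$e_n$. By~\eqref{yoneda}, the map
$a\longmapsto(e_na)_n$ identifies $\fA$ with $\varprojlim_n\Phi(P_n)$. The
transition maps of this projective system are surjective, since $\Phi$ is
exact. Therefore
$$
 \Phi(P_n)=e_n\fA\simeq\fA/\fI_n
 \qquad\text{and}\qquad \fA\simeq\varprojlim\nolimits_n\fA/\fI_n.
$$
Any element $x\in\Phi(M)$ has the form $\Phi(g)(e_n)$ for some
$g\colon P_n\rarrow M$. It follows that
\begin{equation}\label{cyclic}
 x\fI_n=0\qquad\text{and}\qquad x\fA=\Phi(\operatorname{im}g).
\end{equation}
Applied to $x=e_ma$, the first equality says that for any $a\in\fA$ and any
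$m$ there is $n$ with $a\fI_n\subset\fI_m$. So the right ideals $\fI_n$ make
$\fA$ a topological ring, and $\Phi$ takes values in $\Discr\fA$.

The functor $\Phi$ preserves sums of subobjects. Hence the second equality
in~\eqref{cyclic} shows that every submodule of $\Phi(M)$ is of the form
$\Phi(M')$ with $M'\subset M$. In particular, the graph of an $\fA$-linear
map $\Phi(M)\rarrow\Phi(N)$ is $\Phi(L)$ for some $L\subset M\oplus N$. The
projection $L\rarrow M$ is an isomorphism, because $\Phi$ is exact and
faithful. So $L$ is the graph of a morphism, and $\Phi$ is full. Finally,
any discrete module is the quotient of a direct sum of the modules
$\Phi(P_n)$ by a submodule. Thus it belongs to the essential image
of~$\Phi$.

(3)~$\Longrightarrow$~(1) Let $\fI_1\supset\fI_2\supset\dotsb$ be a base of
open right ideals. The modules $\fA/\fI_n$ generate $\Discr\fA$. If
$x_1$,~\dots,~$x_r$ generate a discrete module~$M$, they define epimorphisms
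$(\fA/\fI_n)^r\rarrow M$ for all large~$n$. These form a testing family,
since preimages of $x_1$,~\dots,~$x_r$ in any discrete module are annihilated
by some~$\fI_n$.
\end{proof}

\subsection{Schemes, formal schemes, and ind-schemes}
Let $\fX$ be an ind-scheme, presented as in Section~\ref{conventions}, with
the closed immersions $i_n\colon X_n\rarrow\fX$. We refer to
\cite[Chapter~2]{Psemten} for the Grothendieck category $\fX\Tors$ of
quasi-coherent torsion sheaves. The functors $i_{n*}$ identify the categories
$X_n\Qcoh$ with full subcategories of $\fX\Tors$ closed under subobjects,
quotients, and direct sums. They have right adjoints~$i_n^!$, and every
torsion sheaf $N$ is the union of its subsheaves $i_{n*}i_n^!N$. For a scheme
one recovers the category of quasi-coherent sheaves, and for a Noetherian
formal scheme the category of \cite[Section~3.4]{Pform}.

\begin{mainthm}\label{main-affine}
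For every ind-scheme $\fX$ there is a topological ring $\fA$, with a
countable base of open right ideals, such that $\fX\Tors\simeq\Discr\fA$.
\end{mainthm}

\begin{proof}
By Theorem~\ref{representation}, we need to show that $\fX\Tors$ is of
countable type.

On a scheme $X_0$ of finite type over~$\ZZ$, a coherent sheaf is specified by
finitely many finitely generated modules over countable Noetherian rings and
finitely many gluing isomorphisms. So Lemma~\ref{permanence}(a) applies to
$X_0\Qcoh$.

Any quasi-compact quasi-separated scheme $X$ admits an affine morphism $g$ to
a scheme of finite type over~$\ZZ$ \cite[Theorem~C.9]{TT}. The functor $g_*$
is exact, faithful, preserves direct sums, and has the left adjoint~$g^*$. By
Lemma~\ref{permanence}(b), the category $X\Qcoh$ is of countable type.

It remains to apply Lemma~\ref{permanence}(c) to the subcategories
$X_n\Qcoh\subset\fX\Tors$.
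\end{proof}

\begin{ex}
Let $X$ be a closed subscheme in $\mathbb P^r_k$, where $k$ is a Noetherian
ring, and put $V=k^{r+1}$. The epimorphism $V\ot_k\cO_X(-1)\rarrow\cO_X$
makes the sheaves $P_n=V^{\ot n}\ot_k\cO_X(-n)$ into a tower. They generate
$X\Qcoh$, and $\Ext^1(P_n,M)=0$ for any coherent $M$ and $n\gg0$. In view
of~$(*)$, condition~(2) of Theorem~\ref{representation} holds. The
equivalence takes a quasi-coherent sheaf $M$ to the module
$\varinjlim_n\Hom_k(V^{\ot n},\Gamma(X,M(n)))$.
\end{ex}

\begin{rem}
The same proof works for quasi-coherent sheaves on any algebraic stack having
an affine morphism to an algebraic stack of finite presentation over~$\ZZ$.
\end{rem}

\section{The Abelian Category of Contramodules}

\subsection{Independence of the ring}
Let $\fA$ be a topological ring with a base of open right ideals
$\fI_1\supset\fI_2\supset\dotsb$. Put $\sA=\Discr\fA$ and $P_n=\fA/\fI_n$.
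Then $\Phi=h^{P_\bullet}$ is the forgetful functor $\sA\rarrow\Ab$. We keep
this notation for the rest of the paper.

The following facts can be found in \cite[Section~5]{PR}. Left
$\fA$-contramodules are the algebras over the monad
$S\longmapsto\fA[[S]]=\varprojlim_n(\fA/\fI_n)^{(S)}$ on the category of
sets. They form a locally presentable abelian category $\fA\Contra$ with
enough projective objects, namely the direct summands of the
contramodules~$\fA[[S]]$. The contratensor product
$\ocn\colon\sA\times\fA\Contra\rarrow\Ab$ preserves colimits in each
argument, and $M\ocn\fA[[S]]=\Phi(M)^{(S)}$.

Denote by $\Ex(\sA)$ the category of exact functors $\sA\rarrow\Ab$
preserving direct sums. It is an exact category, with the short exact
sequences defined objectwise.

\begin{lem}\label{projectives}
The functor $Q\longmapsto{-}\ocn Q$ is an equivalence from the category of
projective $\fA$-contramodules to the category of projective objects
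of\/~$\Ex(\sA)$. It takes coproducts to objectwise direct sums.
\end{lem}

\begin{proof}
By~\eqref{yoneda}, we have
$\Hom(\Phi^{(S)},\Phi^{(T)})=\fA[[T]]^S=\Hom(\fA[[S]],\fA[[T]])$. So the
functor is fully faithful, and its essential image consists of the direct
summands of the functors~$\Phi^{(S)}$.

For any $\Psi\in\Ex(\sA)$, the projective system $\Psi(P_n)$ has surjective
transition maps. Hence $\Hom(\Phi,\Psi)=\varprojlim_n\Psi(P_n)$ is exact
in~$\Psi$, and the functors $\Phi^{(S)}$ are projective. Furthermore, every
element of $\Psi(P_n)$ is in the image of a morphism $\Phi\rarrow\Psi$. As the
objects $P_n$ generate $\sA$ and $\Psi$ preserves colimits, we obtain an
objectwise epimorphism $\Phi^{(S)}\rarrow\Psi$. Its kernel belongs to
$\Ex(\sA)$ by the nine lemma. If $\Psi$ is projective, this epimorphism
splits.
\end{proof}

\begin{thm}\label{independence}
Any equivalence $\Discr\fA\simeq\Discr\fA'$, where $\fA$ and $\fA'$ are
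topological rings, induces an equivalence $\fA\Contra\simeq\fA'\Contra$
compatible with the contratensor products.
\end{thm}

\begin{proof}
An abelian category with enough projective objects is equivalent to the
category of finitely presented contravariant additive functors on its
projective objects. By Lemma~\ref{projectives}, it follows that $\fA\Contra$
is the category of such functors on the projective objects of~$\Ex(\sA)$.
This description involves $\sA$ only. The contratensor product is the right
exact extension of the evaluation pairing $(M,\Psi)\longmapsto\Psi(M)$.
\end{proof}

For an ind-scheme~$\fX$, we define \emph{the category of contramodules
on~$\fX$} as $\fX\Contra=\fA\Contra$, where $\fA$ is any ring provided by
Main Theorem~\ref{main-affine}. If the schemes $X_n$ are affine, one can take
$\fA=\varprojlim_n\cO(X_n)$. In particular, for an affine Noetherian formal
scheme $\Spf R$ we obtain the category of all contramodule $R$-modules of
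\cite[Section~2.4]{Pform}.

\subsection{Flat contramodules and direct images}
A contramodule $Q$ is \emph{flat} if the functor ${-}\ocn Q$ is exact. By
\cite[Section~6]{PR}, the rule $Q\longmapsto{-}\ocn Q$ identifies the exact
category of flat contramodules with~$\Ex(\sA)$. The flat contramodules form
the left class of a complete cotorsion pair \cite[Corollary~7.8]{PR}. Hence
the flat cotorsion contramodules correspond to the injective objects
of~$\Ex(\sA)$.

Let $f\colon\fY\rarrow\fX$ be a flat morphism of quasi-compact
quasi-separated schemes or a flat adic morphism of Noetherian formal schemes.
Then $\Psi\longmapsto\Psi\circ f^*$ is a coproduct-preserving functor from
flat contramodules on $\fY$ to flat contramodules on~$\fX$. Its restriction
to the projective objects extends to a colimit-preserving functor
$f_!\colon\fY\Contra\rarrow\fX\Contra$. The latter has a right
adjoint~$f^!$, since the categories are locally presentable. Both functors
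are everywhere defined, whether or not $f$ is affine.

\subsection{Comparison with contraherent cosheaves}\label{subsec-comparison}
Let $\fX$ be a Noetherian formal scheme, $\sA=\fX\Tors$, and
$\sC\subset\sA$ be the category of coherent torsion sheaves. As for any
locally Noetherian category and its Noetherian objects, $\sA$ is the category
of left exact functors $\sC^\sop\rarrow\Ab$, and the injective objects of
$\sA$ are the exact functors. Likewise, additive functors $\sA\rarrow\Ab$
preserving directed colimits are the same as additive functors
$\sC\rarrow\Ab$, and $\Ex(\sA)$ corresponds to the exact ones.

We use the following consequence of the classification theorems in
\cite[Sections~4.5--4.6]{Pform}. Let $j\colon U\rarrow\fX$ range over the
affine open formal subschemes. The injective objects of $\sA$ are the finite
direct sums of sheaves $j_*K$, where $K$ is an injective torsion
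$\cO(U)$-module. The objects of the category $\fX\Ctrh^\lct_\prj$ of
projective locally cotorsion contraherent cosheaves are the finite direct
sums of cosheaves $j_!G$, where $G$ is a flat cotorsion
$\cO(U)$-contramodule. Here we identify a module with the corresponding
(co)sheaf on~$U$. As abstract modules, $K$ is injective, while $G$ is flat,
cotorsion, and adically separated \cite[Sections~2.5 and~2.13]{Pform}.

For a cosheaf of $\cO$-modules $\fF$ on~$\fX$, define a colimit-preserving
functor $\Theta\fF\colon\sA\rarrow\Ab$ by
$$
 \Theta\fF(M)=\varinjlim\nolimits_V M(V)\ot_{\cO(V)}\fF[V].
$$
The colimit is taken over the poset of affine opens. For $V'\subset V$, the
transition map comes from the corestriction and the isomorphism
$M(V')\simeq M(V)\ot_{\cO(V)}\cO(V')$.

\begin{thm}\label{comparison}
The functor $\Theta$ is an equivalence from $\fX\Ctrh^\lct_\prj$ to the
category of injective objects of\/ $\Ex(\sA)$, that is, to the category of
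flat cotorsion objects of\/ $\fX\Contra$.
\end{thm}

\begin{proof}
Write $({-})^+=\Hom_\ZZ({-},\mathbb Q/\ZZ)$. Since the space $\fX$ is
Noetherian, the rule $V\longmapsto M(V)^+$ defines a cosheaf $M^+$ for every
$M\in\sA$. A morphism of cosheaves is determined on the affine opens, so
\begin{equation}\label{theta}
 \Hom(\fF,M^+)\simeq\Theta\fF(M)^+.
\end{equation}
Apply this on $\fX$ and on $U=\Spf R$, and use the fact that $j_!$ is left
adjoint to the restriction. We obtain $\Theta(j_!G)(M)\simeq M(U)\ot_RG$. So
$\Theta$ takes $\fX\Ctrh^\lct_\prj$ into~$\Ex(\sA)$.

If $J=j_*K$ is injective, then $J^+=j_!(K^+)$, and $K^+$ is a flat cotorsion
$R$-contramodule. For $M\in\sC$, the evaluation map gives
$$
 \Theta(J^+)(M)=M(U)\ot_RK^+\simeq\Hom_R(M(U),K)^+=\Hom(M,J)^+.
$$
By additivity, $J^+\in\fX\Ctrh^\lct_\prj$ and
$\Theta(J^+)|_\sC\simeq\Hom({-},J)^+$ for every injective $J\in\sA$. As $J$ is
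the directed union of its coherent subsheaves, it follows that
$$
 \Hom(\Psi,\Theta(J^+))\simeq\Psi(J)^+\qquad\text{for all }\Psi\in\Ex(\sA).
$$
This isomorphism is the composition with the evaluation map
$\Theta(J^+)(J)\rarrow\mathbb Q/\ZZ$. Hence $\Theta(J^+)$ is injective
in~$\Ex(\sA)$. Comparing with~\eqref{theta}, we also see that the map
$\Hom(\fF,J^+)\rarrow\Hom(\Theta\fF,\Theta(J^+))$ is bijective for
$\fF\in\fX\Ctrh^\lct_\prj$.

The category $\fX\Ctrh^\lct_\prj$ is idempotent-complete. So it remains to
show that every object on either side is a direct summand of some $J^+$
or~$\Theta(J^+)$.

Let $G$ be a flat cotorsion $R$-contramodule and $I\subset R$ be an ideal of
definition. The pure embedding $G\rarrow G^{++}$ has a flat cokernel, so it
has a retraction. Write the injective module $G^+$ as $K\oplus K'$, where $K$
is its $I$-torsion submodule. Then $K'^+/IK'^+=\Hom_R(R/I,K')^+=0$. Since $G$
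is separated, the retraction vanishes on~$K'^+$. Thus $G$ is a direct summand
of~$K^+$, and $j_!G$ is a direct summand of~$(j_*K)^+$.

For $\Psi\in\Ex(\sA)$, the exact functor $\Psi({-})^+$ on $\sC^\sop$ is
represented by an injective object~$J$. The maps
$\Psi(M)\rarrow\Psi(M)^{++}$, where $M\in\sC$, define a monomorphism
$\Psi\rarrow\Theta(J^+)$. Its cokernel is an exact functor, so it splits when
$\Psi$ is injective.
\end{proof}

\section{Complexes of Projective Contramodules}\label{sec-projective}

\subsection{Resolutions of towers}
In this section $\sA=\Discr\fA$ is assumed to be locally Noetherian. We
denote by $\sC$ its category of Noetherian objects and put $\sB=\fA\Contra$.
Let $\sM$ be the abelian category of additive functors $\sC\rarrow\Ab$,
extended to $\sA$ by directed colimits. By Lemma~\ref{projectives}, we have
full embeddings
$$
 \sB_\prj\subset\Ex(\sA)\subset\sM
$$
preserving coproducts. Complexes will be denoted by single letters.

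For complexes $K$ in $\sA$ and $Q$ in~$\sM$, let $K\ocn Q$ be the direct sum
totalization of the bicomplex $Q^q(K^p)$. If $K$ is a bounded complex
in~$\sC$, then $h^K=\Hom(K,{-})$ is a complex in~$\sM$, and the complex
$\Hom(h^K,Q)$ is isomorphic to $K\ocn Q$.

Let $Q$ be a complex in~$\Ex(\sA)$. Then $K\ocn Q$ is acyclic for every
bounded acyclic complex~$K$. Passing to the directed colimit of the canonical
truncations, we get the same for every bounded below acyclic complex~$K$. So
$K\longmapsto H^0(K\ocn Q)$ is a functor on~$\sD^+(\sA)$.

\begin{lem}\label{tower-resolution}
For every tower $M_\bullet$ there is a termwise exact sequence of towers
$0\rarrow M'_\bullet\rarrow E_\bullet\rarrow M_\bullet\rarrow0$ with
$h^{E_\bullet}\in\sB_\prj$.
\end{lem}

\begin{proof}
Put $M_0=0$, and let $M$ be the $\fA$-module $\varprojlim_nM_n$. It maps onto
every~$M_n$. Choose a finite subset $S_n\subset\ker(M\to M_{n-1})$ whose
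image generates the Noetherian module $\ker(M_n\to M_{n-1})$. Put
$S_{\le n}=S_1\sqcup\dotsb\sqcup S_n$, and choose $k_1<k_2<\dotsb$ so that
$\fI_{k_n}$ annihilates the image of $S_{\le n}$ in~$M_n$.

Set $E_n=(P_{k_n})^{S_{\le n}}$. Let $E_n\rarrow E_{n-1}$ be the natural
surjection annihilating the summands indexed by~$S_n$. The obvious maps
$E_n\rarrow M_n$ form a morphism of towers, and $\ker(E_n\to E_{n-1})$ maps
onto $\ker(M_n\to M_{n-1})$. By induction and the snake lemma, the maps
$E_n\rarrow M_n$ are surjective and their kernels form a tower. Finally,
$h^{E_\bullet}=\Phi^{(S)}$ with $S=\bigsqcup_nS_n$.
\end{proof}

\begin{prop}\label{dual}
For every bounded complex $K$ in $\sC$ there is a bounded below complex
$K^\vee$ in $\sB_\prj$ and a class $u_K\in H^0(K\ocn K^\vee)$ inducing
isomorphisms
\begin{align}
 \Hom_{\Hot(\sM)}(K^\vee,Q)&\simeq H^0(K\ocn Q),\label{dual-one}\\
 \Hom_{\sD(\sA)}(K,L)&\simeq H^0(L\ocn K^\vee)\label{dual-two}
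\end{align}
for all complexes $Q$ in $\Ex(\sA)$ and all bounded below complexes $L$
in~$\sA$.
\end{prop}

\begin{proof}
Let $\mathsf Z\subset\Hot(\sM)$ be the triangulated subcategory of all
complexes $Z$ such that
\begin{enumerate}
\item[(i)] $\Hom(Z,Q)$ is acyclic for every complex $Q$ in $\Ex(\sA)$;
\item[(ii)] $J\ocn Z$ is acyclic for every bounded below complex $J$
in~$\sA^\inj$.
\end{enumerate}
It suffices to find a morphism $u_K\colon h^K\rarrow K^\vee$ with
$K^\vee\in\Hot^+(\sB_\prj)$ and a cone in~$\mathsf Z$. Indeed, (i) gives
\eqref{dual-one}, while (ii), applied to an injective coresolution of~$L$,
gives~\eqref{dual-two}. The subcategory $\mathsf Z$ is left orthogonal to
$\Hot^+(\sB_\prj)$, so the objects of $\Hot(\sM)$ admitting such a morphism
form a triangulated subcategory. Thus we can assume that $K$ is a single
object $M\in\sC$.

View $M$ as a constant tower. Iterating Lemma~\ref{tower-resolution}, we
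obtain a resolution
$\dotsb\rarrow E^{-1}_\bullet\rarrow E^0_\bullet\rarrow M\rarrow0$ spliced
from short exact sequences of towers. Let $M^\vee$ be the complex
$h^{E^0_\bullet}\rarrow h^{E^{-1}_\bullet}\rarrow\dotsb$, and let $Z$ be the
cone of $h^M\rarrow M^\vee$. The complex $Z(J)$ is acyclic for each injective
object~$J$. As $Z$ is bounded below, (ii) follows.

For $\Psi\in\Ex(\sA)$, formula~\eqref{yoneda} identifies $\Hom(Z,\Psi)$ with
$$
 \dotsb\rarrow\varprojlim\nolimits_n\Psi(E^{-1}_n)\rarrow
 \varprojlim\nolimits_n\Psi(E^0_n)\rarrow\Psi(M)\rarrow0.
$$
This complex is exact, because $\Psi$ takes towers to projective systems of
surjections. So $\Hom(Z,Q)$ is the direct product totalization of a bounded
above exact complex of complexes of abelian groups. It is the projective
limit, with surjective transition maps, of the totalizations of the canonical
truncations of this exact complex. These totalizations are acyclic, and (i)
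follows.
\end{proof}

\subsection{Compact generators}
We use Neeman's theorem \cite[Theorem~8.6]{Neem}: any morphism from a complex
of projective modules to an acyclic complex of flat modules with flat modules
of cocycles is homotopic to zero. It applies to~$\sM$. Indeed, $\sM$ is the
category of unital modules over a ring with enough idempotents, and adjoining
a unit to that ring gives an exact full embedding preserving projective and
flat objects. The flat objects of $\sM$ are the left exact functors.

\begin{thm}\label{compact-generators}
The assignment $K\longmapsto K^\vee$ is a fully faithful functor
$\sD^\bb(\sC)^\sop\rarrow\Hot(\sB_\prj)$. Its image is a set of compact
generators, closed under shifts up to isomorphism.
\end{thm}

\begin{proof}
By~\eqref{dual-one}, the object $K^\vee$ represents the functor
$H^0(K\ocn{-})$. So it depends functorially on $K\in\sD^\bb(\sC)$, it is
compact, and $K[1]^\vee\simeq K^\vee[-1]$. By \eqref{dual-one}
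and~\eqref{dual-two}, both $\Hom(L^\vee,K^\vee)$ and
$\Hom_{\sD^\bb(\sC)}(K,L)=\Hom_{\sD(\sA)}(K,L)$ are identified with
$H^0(L\ocn K^\vee)$, and $g^\vee$ corresponds to~$g$. Hence the functor is
fully faithful.

Let $Q$ be a complex in $\sB_\prj$ such that $M\ocn Q$ is acyclic for all
$M\in\sC$. We have to show that $Q$ is contractible. It is acyclic in~$\sM$.
Its objects of cocycles are kernels of morphisms of exact functors, so they
are left exact, hence flat.

The functor $\Phi$ is the colimit of a sequence of representable functors.
So its projective dimension in $\sM$ does not exceed~$1$, and
$\Ext^1_\sM(\Phi,\Psi)=\varprojlim^1_n\Psi(P_n)=0$ for $\Psi\in\Ex(\sA)$.
Consequently, there is a short exact sequence of complexes
$0\rarrow R_1\rarrow R_0\rarrow Q\rarrow0$ in which $R_0$ and $R_1$ have
projective terms in~$\sM$, and the sequence
$$
 0\rarrow\Hom(Q,Q)\rarrow\Hom(R_0,Q)\rarrow\Hom(R_1,Q)\rarrow0
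$$
is exact. The last two complexes are acyclic by Neeman's theorem. So the
first one is acyclic, too, and $Q$ is contractible.
\end{proof}

\subsection{A criterion of equivalence}
Both derived equivalences will be obtained from the following formal
observation.

\begin{lem}\label{criterion}
Let $F\colon\sT\rarrow\sT'$ be a coproduct-preserving triangulated functor
between triangulated categories with coproducts. Let $\sS\subset\sT'$ be an
essentially small full subcategory and $e\colon\sS\rarrow\sT$ be a fully
faithful functor. Assume that both $\sS$ and the essential image of $e$ are
closed under shifts and consist of compact generators. If there is an
isomorphism $\Hom(K,FQ)\simeq\Hom(eK,Q)$, natural in $K\in\sS$ and $Q\in\sT$,
then $F$ is an equivalence.
\end{lem}

\begin{proof}
Let $\eta_K\colon K\rarrow FeK$ correspond to the identity of~$eK$. For
$K'\in\sS$, the composition
$\Hom(K',K)\rarrow\Hom(K',FeK)\simeq\Hom(eK',eK)$ is the action of~$e$. It is
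bijective, so $\eta_K$ is an isomorphism. The composition
$\Hom(eK,Q)\rarrow\Hom(FeK,FQ)\simeq\Hom(K,FQ)$ is the given isomorphism.
Since the objects $eK$ generate~$\sT$, the functor $F$ is fully faithful. Its
essential image is a localizing subcategory containing~$\sS$.
\end{proof}

\section{Dualizing Complexes}

\subsection{Contratensor product}
Let $\fX$ be an ind-Noetherian ind-scheme, so the schemes $X_n$ are
Noetherian. The category $\sA=\fX\Tors$ is locally Noetherian, and $\sC$
consists of the direct images of coherent sheaves from the~$X_n$. Put
$\sB=\fX\Contra$.

For $M=i_{n*}M'\in\sC$ and $N\in\sA$, the torsion sheaf
$\cHom(M,N)=i_{n*}\cHom_{X_n}(M',i_n^!N)$ does not depend on~$n$. It is left
exact in~$M$. If $N$ is injective, then $i_n^!N$ is an injective
quasi-coherent sheaf, hence an injective sheaf of $\cO_{X_n}$-modules
\cite[Theorem~II.7.18]{HarRD}. In this case $\cHom(M,N)$ is flasque and exact
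in~$M$.

Let $N\in\sA$ and $\Psi\in\Ex(\sA)$. By the description of $\sA$ recalled in
Section~\ref{subsec-comparison}, the formula
\begin{equation}\label{contratensor}
 \Hom(M,\,N\ocn_\fX\Psi)=\Psi(\cHom(M,N)),\qquad M\in\sC,
\end{equation}
defines a torsion sheaf $N\ocn_\fX\Psi$. It is injective whenever $N$ is, and
its formation commutes with direct sums in~$\Psi$. On an affine Noetherian
formal scheme, this is the usual tensor product of a torsion module with a
flat contramodule.

Let $J$ be a complex in~$\sA^\inj$. Totalizing by direct sums, we obtain a
coproduct-preserving triangulated functor
$J\ocn_\fX{-}\colon\Hot(\sB_\prj)\rarrow\Hot(\sA^\inj)$.
By~\eqref{contratensor}, for bounded complexes $K$ in $\sC$ there is a
natural isomorphism
\begin{equation}\label{key}
 \Hom_{\Hot(\sA)}(K,\,J\ocn_\fX Q)\simeq H^0(\cHom(K,J)\ocn Q).
\end{equation}

\subsection{Co-contra correspondence}
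A \emph{dualizing complex} on $\fX$ is a complex $\cD$ in $\sA^\inj$ such
that every $i_n^!\cD$ is homotopy equivalent to a dualizing complex on~$X_n$,
understood as a bounded complex of injective quasi-coherent sheaves
\cite[Section~4.2]{Psemten}. The complex $\cD$ itself may be unbounded. The
dualizing complexes on formal schemes from \cite[Section~6.2]{Pform} are
examples.

\begin{mainthm}\label{main-cocontra}
Let $\fX$ be an ind-Noetherian ind-scheme with a dualizing complex~$\cD$.
Then
$$
 \cD\ocn_\fX{-}\colon\Hot(\fX\Contra_\prj)\rarrow\Hot(\fX\Tors^\inj)
$$
is a triangulated equivalence. Consequently, the Becker contraderived
category of\/ $\fX\Contra$ is equivalent to the coderived category
of\/~$\fX\Tors$.
\end{mainthm}

\begin{proof}
A bounded complex $K$ in $\sC$ comes from some~$X_n$. So
$\DD K=\cHom(K,\cD)$ is homotopy equivalent to a bounded complex with
coherent cohomology, and defines an object of~$\sD^\bb(\sC)$. The category
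$\sD^\bb(\sC)$ is the inductive limit of the bounded derived categories of
coherent sheaves on the~$X_n$, and $\DD$ acts on each of them as the
Grothendieck duality functor. Thus $\DD$ is an anti-autoequivalence
of~$\sD^\bb(\sC)$.

By \cite[Lemma~2.1 and Proposition~2.3]{Kra}, passing to injective
coresolutions $K\rarrow J_K$ identifies $\sD^\bb(\sC)$ with a full
subcategory $\sS$ of compact generators of $\Hot(\sA^\inj)$. Moreover,
$\Hom_{\Hot(\sA)}(J_K,J)\simeq\Hom_{\Hot(\sA)}(K,J)$ for all complexes $J$
in~$\sA^\inj$. Now \eqref{key} and~\eqref{dual-one} give
$$
 \Hom(J_K,\,\cD\ocn_\fX Q)\simeq H^0(\DD K\ocn Q)\simeq
 \Hom((\DD K)^\vee,Q).
$$
These isomorphisms are natural with respect to morphisms of complexes~$K$,
hence also with respect to morphisms in~$\sD^\bb(\sC)$. By
Theorem~\ref{compact-generators}, Lemma~\ref{criterion} applies with
$e(J_K)=(\DD K)^\vee$.

For the last assertion, the two homotopy categories are identified with the
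contraderived and the coderived category in \cite[Section~7]{PS4} and
\cite[Chapter~4]{Psemten}.
\end{proof}

\section{Dedualizing Complexes}

\subsection{Perfect complexes of torsion sheaves}
Now let $\fX$ be an arbitrary Noetherian formal scheme, with $\sA$, $\sB$,
and $\sC$ as in the previous section. We need the following facts about an
affine open $U=\Spf R$ with an ideal of definition~$I$.

The category $\sD(U\Tors)$ is the full subcategory of complexes with
$I$-torsion cohomology in the derived category of $R$-modules
\cite[Section~5.1]{Pform}. If $J\in\sA^\inj$, then $J$ is flasque and $J(U)$
is an injective $R$-module \cite[Sections~2.5 and~4.5]{Pform}. The
\emph{dedualizing complex} $\cB\in\sD^\bb(\sA)$ satisfies
$\cB(U)\simeq\mathbb R\Gamma_I(R)$ \cite[Section~5.3]{Pform}. We represent
$\cB$ by a bounded below complex in~$\sA^\inj$.

\begin{lem}\label{cohomological-dimension}
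For every open $V\subset\fX$ there is an integer $d\ge0$ with the following
property. If $E$ is a complex of flasque torsion sheaves whose cohomology
sheaves lie in an interval of degrees $[a,b]$, possibly infinite, then the
cohomology of $E(V)$ lies in $[a,b+d]$. In particular, $E(V)$ is acyclic
whenever $E$ is.
\end{lem}

\begin{proof}
For affine~$V$, the functor of sections is exact. For $V=V'\cup V''$, there
is a short exact sequence
$0\rarrow E(V)\rarrow E(V')\oplus E(V'')\rarrow E(V'\cap V'')\rarrow0$.
Induction on the number of affine opens covering $V$ proves the assertion
first for open subsets of affine opens, and then in general.
\end{proof}

So the hypercohomology $H^*(\fX,{-})$ on $\sD(\sA)$ can be computed with any
complex of flasque torsion sheaves.

We call $K\in\sD(\sA)$ \emph{perfect} if $K(U)$ is a perfect complex of
$\cO(U)$-modules for all affine opens~$U$. By faithfully flat descent, it
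suffices to check this on one affine covering. Perfect complexes form a thick
subcategory, and we represent them by bounded complexes in~$\sC$. For $K$
perfect and any complex $J$ in~$\sA^\inj$, we have
\begin{equation}\label{local-hom}
 \cHom(K,J)(U)=\Hom_R(K(U),J(U))\simeq\RHom_R(K(U),J(U)),
\end{equation}
because $K(U)$ has a bounded projective resolution and $J(U)$ consists of
injective modules.

\begin{lem}\label{perfect}
Let $K$ be a perfect complex.

\textup{(a)} One has $\Hom_{\Hot(\sA)}(K,J)\simeq\Hom_{\sD(\sA)}(K,J)$ for
every complex $J$ in~$\sA^\inj$, and $K$ is compact in~$\sD(\sA)$.

\textup{(b)} There is an integer $c$ such that $\Hom_{\sD(\sA)}(K,M[i])=0$
for all $M\in\sA$ and $i>c$.

\textup{(c)} The complex $\DD K=\cHom(K,\cB)$ is perfect, and
$\DD K(U)\simeq\RHom_R(K(U),R)$. The functor $\DD$ is an involutive
anti-autoequivalence of the category of perfect complexes.
\end{lem}

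\begin{proof}
Part~(a): if $J$ is acyclic, then $\cHom(K,J)$ is an acyclic complex of
flasque sheaves by~\eqref{local-hom}. So $\Hom(K,J)$ is acyclic by
Lemma~\ref{cohomological-dimension}. Apply this to the cone of a
quasi-isomorphism from a given $J$ into a homotopy injective complex of
injective objects. Compactness follows, as $\sA^\inj$ is closed under direct
sums.

Part~(b): let $J$ be an injective coresolution of~$M$.
By~\eqref{local-hom}, applied on a finite affine covering, the cohomology
sheaves of $\cHom(K,J)$ vanish above a degree independent of~$M$. Use
Lemma~\ref{cohomological-dimension}.

Part~(c): since $K(U)$ has $I$-torsion cohomology, we have
$\RHom_R(K(U),\mathbb R\Gamma_I(R))\simeq\RHom_R(K(U),R)$. So $\DD K$ is
perfect. Over~$U$, the natural morphism $K\rarrow\DD\DD K$ becomes the
biduality isomorphism of the perfect complex~$K(U)$.
\end{proof}

The next proof adapts the argument of Bondal and Van den Bergh \cite{BV}.
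For sheaves of modules on formal schemes, compare~\cite{AJPV}.

\begin{lem}\label{generation}
Let $N\in\sD(\sA)$. Suppose that, for each perfect~$K$, one has
$\Hom(K,N[i])=0$ for all $i$ (respectively, for $i\ll0$). Then $N=0$
(respectively, the cohomology of $N$ is bounded below). In particular,
$\sD(\sA)$ is compactly generated, and its compact objects are the perfect
complexes.
\end{lem}

\begin{proof}
First let $Z$ be a closed subset in $U=\Spf R$, defined by a finite sequence
$f$ generating an open ideal. The Koszul complex $\Kos(f)$ defines a perfect
object $K_Z\in\sD(U\Tors)$. If the cohomology of $N'\in\sD(U\Tors)$ is
supported in~$Z$, then $N'(U)$ is quasi-isomorphic to
$\varinjlim_k\Hom_R(\Kos(f^k),N'(U))$. Each $\Kos(f^k)$ is an iterated
extension of copies of $\Kos(f)$ in the derived category. So the single
object $K_Z$ detects both the vanishing and the boundedness below of~$N'$.
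Taking $Z=U$, we get the lemma in the affine case.

In general, write $\fX=U\cup V$, where $U$ is affine and $V$ is covered by
fewer affine opens than~$\fX$. Put $Z=\fX\setminus V\subset U$. Objects of the
derived categories of $U$ and $V$ with isomorphic restrictions to $U\cap V$
can be glued, and the groups of morphisms satisfy the Mayer--Vietoris
sequence \cite[Section~5.2]{Pform}. In particular, $K_Z$ extends by zero to a
perfect complex $K$ on~$\fX$, and $\Hom(K,{-})\simeq\Hom(K_Z,({-})|_U)$.

Let $j\colon V\rarrow\fX$ be the inclusion, and let $N'$ be the cocone of
$N\rarrow\mathbb Rj_*j^*N$. Its cohomology is supported in~$Z$, and
$\Hom(K,N'[i])\simeq\Hom(K,N[i])$. By the first paragraph, $N'$ vanishes
(respectively, is bounded below). So $\mathbb Rj_*j^*N$ satisfies the
hypothesis of the lemma.

The restriction functor $\sD(U\Tors)\rarrow\sD((U\cap V)\Tors)$ has a fully
faithful right adjoint, and its kernel is generated by the compact
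object~$K_Z$. By Neeman's localization theorem \cite[Theorem~2.1]{Neem96},
for any compact object $L$ of the target, $L\oplus L[1]$ is the restriction
of a compact object. After gluing, we see that every perfect complex on $V$
is a direct summand of the restriction of a perfect complex on~$\fX$. Hence
$j^*N$ satisfies the hypothesis on~$V$. By induction, $j^*N$ vanishes
(respectively, is bounded below), and the same follows for~$N$.
\end{proof}

\subsection{Two finiteness lemmas}

\begin{lem}\label{bounded-dual}
If $K$ is perfect, then $K^\vee$ is homotopy equivalent to a bounded complex
in~$\sB_\prj$.
\end{lem}

\begin{proof}
Denote the terms of $K^\vee$ by $\Psi^i$ and its objects of cocycles
by~$Z^i$. The functors $Z^i$ are left exact. By \eqref{dual-two} and
Lemma~\ref{perfect}(b), the sequences
$0\rarrow Z^i\rarrow\Psi^i\rarrow Z^{i+1}\rarrow0$ are objectwise exact for
$i\ge c$. The snake lemma shows that $Z^i$ is an exact functor for such~$i$.

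Consider the quotient complex
$Q=(Z^{c+1}\to\Psi^{c+1}\to\Psi^{c+2}\to\dotsb)$ of~$K^\vee$. It is an
objectwise acyclic complex in~$\Ex(\sA)$, so $K\ocn Q$ is acyclic.
By~\eqref{dual-one}, the projection $K^\vee\rarrow Q$ is homotopic to zero. A
homotopy provides sections of the epimorphisms $\Psi^i\rarrow Z^{i+1}$ for
all $i\ge c+1$. Thus $K^\vee$ is the direct sum of $\tau_{\le c+1}K^\vee$ and
a contractible complex.
\end{proof}

In the affine case, the following lemma amounts to the classical fact that
the higher homology of the Koszul complexes $\Kos(f^k)$ over a Noetherian
ring form pro-zero systems.

\begin{lem}\label{pro-perfect}
For every $n$ there is $m\ge n$ such that the transition map
$P_m\rarrow P_n$ factorizes in $\sD(\sA)$ through a perfect complex.
\end{lem}

\begin{proof}
The functor $H=H^0\Phi\colon\sD(\sA)\rarrow\Ab$ is cohomological and
preserves coproducts. For any such functor on a compactly generated
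triangulated category, every element of $H(N)$ comes from $H(K)$ for some
morphism $K\rarrow N$ with $K$ compact \cite[Section~2]{Kra00}. By
Lemma~\ref{generation}, the class $e_n\in H(P_n)$ of the identity comes from
an element $x\in H(K)$ with $K$ perfect. Computing with an injective
coresolution, we find $H(K)=\varinjlim_m\Hom_{\sD(\sA)}(P_m,K)$. Represent
$x$ by a morphism $P_m\rarrow K$ with $m\ge n$. The composition
$P_m\rarrow K\rarrow P_n$ represents~$e_n$, so it is the transition map.
\end{proof}

\subsection{MGM equivalence}
As for any locally presentable abelian category with enough projective
objects, $\sD(\sB)$ is equivalent to the full subcategory
$\sT\subset\Hot(\sB_\prj)$ of homotopy projective complexes
\cite[Section~6]{PS4}. Applying $\cB\ocn_\fX{-}$ to such complexes defines a
coproduct-preserving triangulated functor
$F=\cB\ocn_\fX^{\mathbb L}{-}\colon\sD(\sB)\rarrow\sD(\sA)$.

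\begin{mainthm}\label{main-mgm}
For any Noetherian formal scheme $\fX$ and any symbol $\star=\bb$, $+$, $-$,
or~$\varnothing$, the functor $\cB\ocn_\fX^{\mathbb L}{-}$ is a triangulated
equivalence
$$
 \sD^\star(\fX\Contra)\simeq\sD^\star(\fX\Tors).
$$
\end{mainthm}

\begin{proof}
\emph{The unbounded case.} By \eqref{yoneda}, the underlying complex of
abelian groups of any $Q\in\sT$ is $\varprojlim_nP_n\ocn Q$. The transition
maps are surjective, so there are exact sequences
\begin{equation}\label{milnor}
 0\rarrow\varprojlim\nolimits^1_nH^{i-1}(P_n\ocn Q)\rarrow H^i(Q)\rarrow
 \varprojlim\nolimits_nH^i(P_n\ocn Q)\rarrow0.
\end{equation}
For $K$ perfect, $K^\vee$ is a compact object of~$\sT$, by
Theorem~\ref{compact-generators} and Lemma~\ref{bounded-dual}. These objects
generate~$\sT$. Indeed, suppose that $K\ocn Q$ is acyclic for all
perfect~$K$. Then the projective systems in~\eqref{milnor} are pro-zero by
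Lemma~\ref{pro-perfect}, so $Q$ is acyclic.

Lemma~\ref{perfect}(a,c) and formulas \eqref{key} and~\eqref{dual-one} give
isomorphisms
\begin{equation}\label{mgm-key}
 \Hom_{\sD(\sA)}(K,FQ)\simeq H^0(\DD K\ocn Q)\simeq\Hom_\sT((\DD K)^\vee,Q),
\end{equation}
natural in the perfect complex $K$ and in~$Q$. By Lemmas~\ref{generation}
and~\ref{criterion}, the functor $F$ is an equivalence.

It remains to show that $Q$ and $FQ$ are cohomologically bounded on the same
sides.

\emph{If $Q$ is bounded below, then so is~$FQ$.} For perfect~$K$, the group
$\Hom(K,FQ[i])$ vanishes for $i\ll0$ by \eqref{mgm-key} and
Lemma~\ref{bounded-dual}. Apply Lemma~\ref{generation}.

\emph{If $Q$ is bounded above, then so is~$FQ$.} Let $j\colon U\rarrow\fX$ be
an affine open. Let $M_n\subset\cO_{X_n}$ be the $n$-th power of the sheaf of
ideals of the reduced complement of~$U$. These sheaves form a projective
system in~$\sC$. For $N\in\sA$, Deligne's formula \cite[Appendix]{HarRD} on
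the schemes $X_n$ gives
$$
 \varinjlim\nolimits_n\cHom(M_n,N)\simeq j_*j^*N
 \qquad\text{and}\qquad
 \varinjlim\nolimits_n\Hom(M_n,N)\simeq N(U).
$$
By~\eqref{contratensor}, it follows that
$(N\ocn_\fX\Psi)(U)\simeq\Psi(j_*j^*N)$. So the complex $T=F(\fA)$ satisfies
$T(U)\simeq\Phi(j_*j^*\cB)$. By Lemma~\ref{cohomological-dimension}, the
cohomology of $j_*j^*\cB$ is bounded. Thus the cohomology of $T$ vanishes
above some degree~$b$.

Let $Q$ be a complex in $\sB_\prj$ concentrated in the degrees~$\le0$. Then
$FQ$ is the directed union of the complexes $F(\sigma_{\ge-n}Q)$, where
$\sigma$ denotes the silly truncation. Each $F(Q^i)$ is a direct summand of a
direct sum of copies of~$T$. Hence $FQ$ has no cohomology above the
degree~$b$.

\emph{If $FQ$ is bounded below, then so is~$Q$.} This follows from
$H^i(Q)\simeq\Hom(T,FQ[i])$ and the bound on~$T$.

\emph{If $FQ$ is bounded above, then so is~$Q$.} Suppose that $N=FQ$ has no
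cohomology in positive degrees. The rule $E(K)=\cHom(\DD K,N)$ defines a
covariant functor from perfect complexes to~$\sD(\sA)$. By
\eqref{local-hom}, \eqref{mgm-key}, and Lemma~\ref{perfect}, there are
isomorphisms
$$
 E(K)(U)\simeq K(U)\ot_R^{\mathbb L}N(U)
 \qquad\text{and}\qquad H^i(\fX,E(K))\simeq H^i(K\ocn Q),
$$
natural in~$K$. If a morphism $K\rarrow K'$ factorizes through an object
of~$\sA$, the first isomorphism shows that $E(K)\rarrow E(K')$ vanishes on
the cohomology sheaves of positive degree.

Let $d$ be the integer from Lemma~\ref{cohomological-dimension} for $V=\fX$,
and let $i>d$. The group $H^i(\fX,E)$ depends only on the canonical
truncation of $E$ to the degrees $[i-d,i]$. Between complexes with cohomology
in these $d+1$ degrees, a composition of $d+1$ morphisms vanishing on
cohomology is zero, as one sees by induction using truncations.

Apply Lemma~\ref{pro-perfect} $d+2$ times. For every $n$ we obtain $m$ such
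that $P_m\rarrow P_n$ factorizes through a chain of perfect complexes
$K_0\rarrow\dotsb\rarrow K_{d+1}$ in which each arrow factorizes through
some~$P_l$. So the projective system $H^i(P_n\ocn Q)$ is pro-zero for $i>d$.
By~\eqref{milnor}, we have $H^i(Q)=0$ for $i>d+1$.
\end{proof}

\begin{rem}
The theorem identifies $\fX\Contra$ with the full subcategory of all
$N\in\sD(\fX\Tors)$ such that $\Hom(T,N[i])=0$ for $i\ne0$. When $\fX$ is
semi-separated or has finite Krull dimension, combining the theorem with
\cite[Sections~5.4 and~5.6]{Pform} gives $\sD(\fX\Ctrh)\simeq\sD(\fX\Contra)$.
\end{rem}

\end{document}
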